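\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HL}[1]{\ensuremath{\mathrm{HL}_{#1}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Simple Proof of Logarithmic Hardness for the Hub Labeling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hub labelings are widely used to answer distance queries, and a labeling whose cost is within a logarithmic factor of the optimum can be found in polynomial time. Angelidakis, Makarychev, and Oparin proved that this factor is best possible, up to a constant, unless $\mathrm{P}=\mathrm{NP}$. They gave one reduction from Set Cover for the total number of hubs and another for the size of the largest hub set.

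We replace the two reductions with a single short one, built on the incidence graph of the pairwise unions of the given sets. It works for all $\ell_p$-costs, $p\in[1,\infty]$, at once, and it produces unweighted bipartite graphs of diameter $4$. We also shorten the proof of the same authors' $O(\log D)$ approximation for graphs with unique shortest paths and shortest-path diameter $D$.
\end{abstract}

\section{Introduction}

Some of the fastest methods for answering distance queries store a short list of hubs at each vertex, together with the distances to them. The distance between two vertices is then read off from their two lists. The problem of choosing the lists goes back to Cohen et al.~\cite{CHKZ}.

\begin{definition}[Hub Labeling]
Let $G=(V,E)$ be a connected undirected graph with positive edge lengths, and let $H=\{H_u\}_{u\in V}$ be a family of subsets of $V$. A vertex $h$ covers the pair $(u,v)$ if $h\in H_u\cap H_v$ and some shortest path from $u$ to $v$ contains $h$. The family $H$ is a hub labeling if all pairs, including the pairs $(u,u)$, are covered.
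\end{definition}

\begin{definition}
For $p\in[1,\infty]$, the $\ell_p$-cost $\|H\|_p$ is the $\ell_p$-norm of the vector $(|H_u|)_{u\in V}$. We write \HL{p} for the problem of minimizing $\|H\|_p$ over the hub labelings of a given graph.
\end{definition}

Let $N=|V|$. An $O(\log N)$ approximation was obtained for \HL{1} by Cohen et al.~\cite{CHKZ} and for every \HL{p} by Babenko et al.~\cite{BGGN}. NP-hardness was shown in~\cite{Weller,BGKSW} for \HL{1} and in~\cite{White} for \HL{\infty}. Angelidakis, Makarychev, and Oparin~\cite{AMO} then closed the gap: it is NP-hard to approximate either \HL{1} or \HL{\infty} within a factor $c\ln N$, for some constant $c>0$.

Their proof uses two different weighted graphs. For \HL{1}, the graph has six layers, the intended labeling is checked on twenty types of pairs, and two exchange arguments put an arbitrary labeling into a normal form before a set cover is extracted. For \HL{\infty}, a copy of the set family is placed on each edge of a complete bipartite graph; this takes twelve more types of pairs and a separate normalization. The thesis of Angelidakis~\cite{Thesis} also treats the two costs separately, and notes that the result extends to $p=\Omega(\log N)$. We are not aware of another proof, or of a logarithmic hardness result for fixed $p\in(1,\infty)$.

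\paragraph{Our Results.}
Our main result is a simpler proof of this hardness theorem. It uses one graph, in which all edges have length $1$, and it extracts a set cover from an arbitrary labeling without modifying the labeling. The only external ingredient is the hardness of Set Cover, which is also the starting point of~\cite{AMO}. The proof gives more than the original statement: the hardness holds for every $p\in[1,\infty]$, with the same constant, on bipartite graphs of diameter $4$.

Independently, we revisit the $O(\log D)$ approximation of~\cite{AMO} for graphs with unique shortest paths. Here we keep the original plan, but give one short analysis for all finite $p$. It also improves the factor from $O\bigl(\frac{p}{\ln(p+1)}\log D\bigr)$ to $O(\log D+\min\{p,D\})$. We do not discuss the results of~\cite{AMO} on trees.

\paragraph{Organization and overview of results.}
The hardness proof is in Section~\ref{sec:hardness}. The idea is to create a vertex for every \emph{pair} of sets $S,T$ and join it to the elements of $S\cup T$. Any two elements are then at distance $2$, and every element faces the Set Cover problem, since it has to reach all other elements through its hubs. Given a cover $\cC$, an element $x$ fixes a set $S(x)\in\cC$ containing it and stores the pairs $\{S(x),T\}$ for $T\in\cC$. Elements $x$ and $y$ then meet at $\{S(x),S(y)\}$. Conversely, the pairs stored by an element form a partial cover, and we complete all these partial covers in such a way that each stored hub pays for at most two sets.

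Several devices are taken from~\cite{AMO}: replicating the instance, giving weight to a vertex by attaching leaves, serving the irrelevant pairs with an auxiliary vertex, and completing partial covers and averaging over them. What is new is the symmetric graph of pairwise unions, which needs neither the root vertices nor the edge lengths of~\cite{AMO}, and the direct charging argument, which replaces the normal forms. We bound the \emph{largest} hub set from above and the \emph{average} hub set from below, and this handles all $p$ together.

Section~\ref{sec:unique} contains the approximation algorithm. Appendix~\ref{app:size} gives a variant of the reduction whose size is, up to a constant factor, no larger than that of either graph in~\cite{AMO}. The hardness proof depends on neither of them.

\section{Preliminaries}

We compare different costs using the power mean inequality: for every $p\in[1,\infty]$,
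\begin{equation}\label{eq:means}
\|H\|_1/N\;\le\;\|H\|_p/N^{1/p}\;\le\;\|H\|_\infty .
\end{equation}

A Set Cover instance consists of $m$ sets whose union is a universe of $n\ge 2$ elements. A cover is a subfamily with the same union, and $k$ denotes the minimum size of a cover. We use the hardness of Set Cover in the following form.

\begin{theorem}[Dinur \& Steurer~\cite{DS}; see also Moshkovitz~\cite{Mosh}]\label{thm:setcover}
For some constant $b$, approximating Set Cover within a factor $\frac12\ln n$ is NP-hard on instances with $m\le n^b$.
\end{theorem}

\section{Hardness of hub labeling on unweighted graphs}\label{sec:hardness}

\begin{theorem}\label{thm:main}
From a Set Cover instance, one can construct in polynomial time an unweighted bipartite graph $G$ of diameter $4$, with $N\le 6n^2m^2$ vertices, that has the following property. For every $p\in[1,\infty]$, any $\alpha$-approximate solution of \HL{p} on $G$ can be converted in polynomial time into a cover of size at most $12\alpha k$.
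\end{theorem}

If $m\le n^b$, then $N\le n^{2b+5}$. For $c=1/(24(2b+5))$ and $\alpha=c\ln N$, we therefore have $12\alpha\le\frac12\ln n$, and Theorem~\ref{thm:setcover} yields the hardness result.

\begin{corollary}\label{cor:hard}
There is a constant $c>0$ such that, for every $p\in[1,\infty]$, approximating \HL{p} within a factor $c\ln N$ is NP-hard, even on unweighted bipartite graphs of diameter $4$.
\end{corollary}

\subsection{The construction}

Let $(X,\cF)$ be the disjoint union of $n$ copies of the Set Cover instance. It has $n^2$ elements and $nm$ sets. Its optimum is $nk$, while each set still has at most $n$ elements. The graph $G$ consists of
\begin{itemize}
\item the \emph{elements} $x\in X$ and one extra vertex $z$;
\item a \emph{connector} $w_{ST}$ for each unordered pair of sets $S,T\in\cF$ (possibly $S=T$), adjacent to $z$ and to all elements of $S\cup T$;
\item \emph{leaves} $x^1,\dots,x^{3m^2}$ attached to each element $x$.
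\end{itemize}
The graph is bipartite, with $X\cup\{z\}$ as one side. Any two vertices of that side have a common neighbor, so the diameter is $4$, attained by leaves of different elements. There are $3n^2m^2$ leaves and $n^2+1+\binom{nm+1}{2}\le 3n^2m^2$ other vertices. Thus $N\le 6n^2m^2$, and at least half of the vertices are leaves.

\subsection{From covers to labelings and back}

\begin{lemma}\label{lem:upper}
The graph $G$ has a hub labeling $H^*$ with $\|H^*\|_\infty\le 3nk$.
\end{lemma}
\begin{proof}
Let $\cC\subseteq\cF$ be a cover of $X$ of size $nk$, and for each $x\in X$ fix a set $S(x)\in\cC$ containing $x$. Define
\begin{align*}
H^*_z&=\{z\}, & H^*_x&=\{x,z\}\cup\{w_{S(x)T}:T\in\cC\},\\
H^*_{w_{ST}}&=\{w_{ST},z\}\cup S\cup T, & H^*_{x^t}&=\{x^t\}\cup H^*_x .
\end{align*}
Each set has size at most $\max\{2n+2,\,nk+3\}\le 3nk$.

Every vertex stores itself and $z$, so the pairs $(u,u)$ and $(u,z)$ are covered. Two distinct connectors are covered by $z$, and two distinct elements $x,y$ by $w_{S(x)S(y)}$. An element $x$ and a connector $w$ are covered by $x$ if they are adjacent. If they are not, their distance is at least $3$ by bipartiteness, so $x,w_{S(x)S(x)},z,w$ is a shortest path and $z$ covers them. Finally, every path out of a leaf $x^t$ passes through $x$, and $H^*_{x^t}\supseteq H^*_x$. So a pair of distinct vertices inherits a covering hub from the pair obtained by replacing each leaf with its neighbor.
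\end{proof}

\begin{lemma}\label{lem:lower}
Given any hub labeling $H$ of $G$, one can find in polynomial time a cover of $X$ of size at most $4\|H\|_1/N$.
\end{lemma}
\begin{proof}
We build one cover for each leaf $x^t$. First take $S$ and $T$ for every connector $w_{ST}\in H_{x^t}$. Then, for each element $y$ that these sets miss, add one set containing $y$.

Call a pair $(u,h)$ with $h\in H_u$ an \emph{entry}; there are $\|H\|_1$ entries. We charge the sets of all these covers to entries, at most two to each. The sets $S$ and $T$ taken for $w_{ST}\in H_{x^t}$ are charged to $(x^t,w_{ST})$.

Now consider the set added at $x^t$ for a missed element $y$, and let $h$ be a vertex that covers $(x^t,y^t)$. A shortest path between these leaves is either a single vertex (if $x=y$) or has the form
\[
x^t,\;x,\;w_{ST},\;y,\;y^t\qquad\text{with } y\in S\cup T .
\]
Since $y$ was missed, $h$ is not a connector. If $h\in\{y,y^t\}$, we charge the entry $(x^t,h)$. Otherwise $h\in\{x,x^t\}$, and we charge the entry $(y^t,h)$. In both cases the entry determines $t$ and the unordered pair $\{x,y\}$. Hence it is charged at most twice: once if $x^t$ misses $y$, and once if $y^t$ misses $x$.

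The covers thus have total size at most $2\|H\|_1$. There are at least $N/2$ of them, and we return the smallest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be an $\alpha$-approximate solution of \HL{p}. By~\eqref{eq:means} and Lemma~\ref{lem:upper},
\[
\frac{\|H\|_1}{N}\le\frac{\|H\|_p}{N^{1/p}}\le\alpha\,\frac{\|H^*\|_p}{N^{1/p}}\le\alpha\|H^*\|_\infty\le 3\alpha nk .
\]
Lemma~\ref{lem:lower} gives a cover of $X$ with at most $12\alpha nk$ sets. It splits into covers of the $n$ copies of the original instance, and one of them has at most $12\alpha k$ sets.
\end{proof}

\section{Rounding on graphs with unique shortest paths}\label{sec:unique}

Assume now that any two vertices $u,v$ are joined by a unique shortest path $P_{uv}$, and that these paths have at most $D$ edges. Following~\cite{AMO}, we relax a hub labeling to numbers $x_{uw}\ge0$ such that
\[
\sum_{w\in P_{uv}}\min\{x_{uw},x_{vw}\}\ge1\qquad\text{for all }u,v\in V.
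\]
Let $x_u=\sum_w x_{uw}$ and $\mathrm{cost}_p(x)=(\sum_u x_u^p)^{1/p}$. Minimizing $\mathrm{cost}_p(x)$ is a convex relaxation of \HL{p} (a linear program for $p=1$), which can be solved to within a factor $2$ in polynomial time. It remains to round a solution.

The plan of choosing ``pre-hubs'' and converting them into hubs with one shared random order is due to~\cite{AMO}. Our simplification is to convert each pre-hub separately, along its entire path to $u$, and to sum the contributions with Minkowski's inequality. We then need neither the additional pre-hubs at branching vertices nor the Berend--Tassa moment inequality, which are used in~\cite{AMO} for $p>1$. The algorithm has three steps.

\begin{enumerate}
\item For each unordered pair $\{u,v\}$ (possibly $u=v$), choose a median $c=c_{uv}$ of $P_{uv}$ with respect to the weights $\min\{x_{uw},x_{vw}\}$. Thus each of $P_{uc}$ and $P_{cv}$ has weight at least $1/2$.
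\item For each $u$, scan the paths $P_{c_{uv}v}$, $v\in V$, in non-increasing order of the distance from $u$ to $c_{uv}$. Keep a path if it is vertex-disjoint from those already kept. Let $Q_u$ be the set of starting vertices $c_{uv}$ of the kept paths.
\item Choose a uniformly random order $\pi$ of $V$. For each $u$ and each $a\in Q_u$, walk along the shortest path from $a$ to $u$ and add every \emph{record} to $H_u$. A record is a vertex that precedes, in $\pi$, all vertices visited earlier on this walk.
\end{enumerate}

\begin{theorem}\label{thm:round}
The output $H$ is always a hub labeling. For every $p\in[1,\infty)$, it satisfies $\E\|H\|_p\le 2K\cdot\mathrm{cost}_p(x)$, where $K=\log_2(D+2)+\min\{p,D+1\}$.
\end{theorem}

\begin{remark}
Since $t/\ln(t+1)$ is increasing, each of the two terms of $K$ is at most $\frac{p}{\ln(p+1)}\ln(D+2)$. So Theorem~\ref{thm:round} includes the guarantee of~\cite{AMO} for every finite $p$.
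\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Fix $u,v$ and let $c=c_{uv}$. By step~2, $P_{cv}$ shares a vertex $w$ with a path kept for $u$ (possibly itself) whose starting vertex $a\in Q_u$ is at least as far from $u$ as $c$ is. By uniqueness of shortest paths, both $c$ and $a$ lie on $P_{uw}$, so $a\in P_{cw}\subseteq P_{cv}$. Symmetrically, some $a'\in Q_v$ lies on $P_{uc}$. The walk from $a$ to $u$ and the walk from $a'$ to $v$ both begin by traversing $P_{aa'}$. The vertex of $P_{aa'}$ that is first in $\pi$ is a record of both walks, and it covers $(u,v)$.

We turn to the cost. The paths kept for $u$ are disjoint, and the values $x_{uw}$ sum to at least $1/2$ on each of them. Hence $|Q_u|\le 2x_u$. Let $R$ be the number of records of one walk, which has $s\le D+1$ vertices. Its $i$-th vertex is a record with probability $1/i$, whatever the relative order of the earlier vertices. Therefore
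\[
\E\,2^R=\prod_{i=1}^s(1+1/i)=s+1\le D+2 .
\]
Put $Z=2^R/(D+2)$, so that $\E Z\le1$. As $\log_2 t\le t$ for $t>0$,
\[
R=\log_2(D+2)+p\log_2 Z^{1/p}\le\log_2(D+2)+pZ^{1/p}.
\]
By Minkowski's inequality, $(\E R^p)^{1/p}\le\log_2(D+2)+p$. Also $R\le D+1$, so $(\E R^p)^{1/p}\le K$. A second application of Minkowski's inequality, to the $|Q_u|$ walks that end at $u$, gives $(\E|H_u|^p)^{1/p}\le 2Kx_u$. By Jensen's inequality,
\[
\E\|H\|_p\le\Bigl(\sum_u\E|H_u|^p\Bigr)^{1/p}\le 2K\cdot\mathrm{cost}_p(x).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Thesis}
Haris Angelidakis.
\newblock {\em Shortest path queries, graph partitioning and covering problems in worst and beyond worst case settings}.
\newblock PhD thesis, Toyota Technological Institute at Chicago, 2018. arXiv:1807.09389.

\bibitem{AMO}
Haris Angelidakis, Yury Makarychev, and Vsevolod Oparin.
\newblock Algorithmic and hardness results for the hub labeling problem.
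\newblock In {\em Proceedings of SODA}, 2017. arXiv:1611.06605.

\bibitem{BGGN}
Maxim Babenko, Andrew~V. Goldberg, Anupam Gupta, and Viswanath Nagarajan.
\newblock Algorithms for hub label optimization.
\newblock In {\em Proceedings of ICALP}, pages 69--80, 2013.

\bibitem{BGKSW}
Maxim Babenko, Andrew~V. Goldberg, Haim Kaplan, Ruslan Savchenko, and Mathias Weller.
\newblock On the complexity of hub labeling.
\newblock In {\em Proceedings of MFCS}, pages 62--74, 2015.

\bibitem{CHKZ}
Edith Cohen, Eran Halperin, Haim Kaplan, and Uri Zwick.
\newblock Reachability and distance queries via 2-hop labels.
\newblock {\em SIAM J. Comput.}, 32(5):1338--1355, 2003.

\bibitem{DS}
Irit Dinur and David Steurer.
\newblock Analytical approach to parallel repetition.
\newblock In {\em Proceedings of STOC}, pages 624--633, 2014.

\bibitem{Mosh}
Dana Moshkovitz.
\newblock The projection games conjecture and the NP-hardness of $\ln n$-approximating Set-Cover.
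\newblock {\em Theory of Computing}, 11(7):221--235, 2015.

\bibitem{Weller}
Mathias Weller.
\newblock Optimal hub labeling is NP-complete.
\newblock arXiv:1407.8373, 2014.

\bibitem{White}
Colin White.
\newblock Lower bounds in the preprocessing and query phases of routing algorithms.
\newblock In {\em Proceedings of ESA}, pages 1013--1024, 2015.

\end{thebibliography}

\appendix
\section{A smaller graph}\label{app:size}

The two reductions in~\cite{AMO} are stated with explicit sizes: $\Theta(\max\{n,m\}^3)$ vertices for \HL{1} and $O(n^4m)$ for \HL{\infty}. The size affects only the constant in Corollary~\ref{cor:hard}. Still, our argument meets both bounds if one of the two sets of each connector is replaced with a whole copy of the universe, as in the \HL{\infty} gadget of~\cite{AMO}.

\begin{theorem}
Let $p\in[1,\infty]$ and let $f$ be non-decreasing. An $f(N)$-approximation algorithm for \HL{p} yields a $72f(3n^2m)$-approximation algorithm for Set Cover.
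\end{theorem}
\begin{proof}
Let $X_1,\dots,X_n$ be the copies of the universe and $\cF_1,\dots,\cF_n$ the copies of the set family. Keep the elements and $z$. For $i<j$ and $S\in\cF_i$, create a connector $w_{Sj}$ adjacent to $z$ and to the elements of $S\cup X_j$. Attach $m$ leaves to each element. Then $N=n^2(m+1)+m\binom n2+1\le 3n^2m$.

Let $\cC$ consist of an optimal cover of each copy. Define $H^*$ as in Lemma~\ref{lem:upper}, with each connector storing itself and its neighbors, except that for $x\in X_i$ we set
\[
H^*_x=\{z\}\cup X_i\cup\{w_{Sj}: S\in\cC,\ w_{Sj}\text{ is adjacent to }x\}.
\]
This set contains at most $k$ connectors for each other copy, so again $\|H^*\|_\infty\le 3nk$. Two elements of the same copy are covered by either of them. Elements $x\in X_i$ and $y\in X_j$ with $i<j$ are covered by $w_{S(x)j}$. The graph is bipartite and every element is adjacent to a connector, so all remaining pairs are covered as in Lemma~\ref{lem:upper}.

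Given a labeling $H$, we build a cover of $X_i$ for each $i<j$ and each leaf $x^t$ with $x\in X_j$. Take the sets $S\in\cF_i$ with $w_{Sj}\in H_{x^t}$, and add one set for each missed $y\in X_i$. The common neighbors of $x$ and $y$ are exactly the connectors $w_{Sj}$ with $y\in S\in\cF_i$. So the charging argument of Lemma~\ref{lem:lower} applies, and the covers have total size at most $2\|H\|_1$. Their number is $nm\binom n2\ge nN/12$. If $H$ is $\alpha$-approximate, then $\|H\|_1/N\le3\alpha nk$ as before, and the smallest cover has size at most $24\|H\|_1/(nN)\le72\alpha k$.
\end{proof}

\end{document}
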